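\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathds{1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{Harmonic functions on hypercentral extensions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


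\begin{abstract}
We define FC-hypercentral normal subgroups of a discrete quantum group $H$ and show that they fix the bounded harmonic functions of every generating random walk. For unimodular $H$ we prove the converse. It follows that an arbitrary countable discrete quantum group has trivial Poisson boundary for every generating state if and only if it has no nontrivial ICC quotients. For finitely generated unimodular $H$ we also determine exactly which normal subgroups fix all positive, possibly unbounded, harmonic functions.
\end{abstract}

\maketitle

\section*{Introduction}

Poisson boundaries of discrete quantum groups were introduced by Izumi~\cite{I}. A basic question about them is which part of a quantum group can be factored out without losing any harmonic functions, whatever the random walk. Extending a result of Kaimanovich~\cite{Kai}, Malacarne and Neshveyev~\cite[Theorem~1.1]{MN} proved that if $G$ is a \emph{finite} normal quantum subgroup of $H$, then every positive harmonic function of a generating random walk on $H$ is $G$-invariant. Our aim is to replace finiteness by conditions that are also necessary.

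For genuine groups and bounded functions the answer is known. The FC-hypercenter fixes all bounded harmonic functions by the work of Lin and Zaidenberg~\cite{LZ} and Jaworski~\cite{J}; see~\cite{Go} for a recent account. Frisch, Hartman, Tamuz and Vahidi Ferdowsi~\cite{FHTV} showed that every nontrivial ICC group carries a random walk with nontrivial boundary, and Erschler and Kaimanovich~\cite{EK} made the boundary action free. For positive functions the model result is Margulis' theorem on nilpotent groups~\cite{M}. On the noncommutative side, Zhou~\cite{Z} proved that a tracial von Neumann algebra has a Choquet--Deny property exactly when it is of type~I. That property involves a larger class of Markov operators than ours, and it already fails for the Heisenberg group.

We call $H$ \emph{ICC} if the Hopf algebra $\C[\hat H]$ has trivial center, and we call a normal quantum subgroup $G$ \emph{FC-hypercentral} if its image in every ICC quotient of $H$ is trivial. We prove that such subgroups fix all bounded harmonic functions (Theorem~\ref{thm:inv}), and that for unimodular $H$ no other normal subgroups do (Corollary~\ref{cor:bdd}). The theorem of~\cite{FHTV} then extends to all countable discrete quantum groups, unimodular or not: every generating state has trivial Poisson boundary if and only if $H$ has no nontrivial ICC quotients.

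For unbounded functions the geometry of the inclusion also matters. We show that an FC-hypercentral subgroup $G$ fixes all positive harmonic functions if $G$ is distorted in $H$, or if $H$ is amenable and has no nontrivial positive characters. This contains the theorem of~\cite{MN}. For finitely generated unimodular $H$ these conditions are necessary as well (Corollary~\ref{cor:pos}). We have not found this characterization in the literature even for genuine groups.

Two cases of the converse statements remain open. We do not know whether FC-hypercentrality is necessary when $G$ is a proper subgroup of a nonunimodular $H$. We also do not know whether finite generation can be dropped in Theorem~\ref{thm:dist}.

\bigskip

\section{Central states and ICC quotients}

Let $H$ be a discrete quantum group with comultiplication $\Delta$ and counit $\eps$. We assume throughout that the set $I$ of classes of irreducible representations $U_s$ of $\hat H$ is countable. We write $\UU(H)=\prod_{s\in I}B(H_s)\supset\ell^\infty(H)$ for the algebra of all functions on $H$, with the topology of pointwise convergence. Our conventions follow~\cite{NT}.

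A representation always means a finite dimensional unitary representation $U$ of $\hat H$. It defines a homomorphism $\pi_U\colon\UU(H)\to B(H_U)$, and we write $x\xi$ for $\pi_U(x)\xi$. We identify $A=\C[\hat H]$ with the space of finitely supported functionals on $\UU(H)$. Thus $A$ is spanned by the functionals $\omega_{\xi,\zeta}=(\cdot\,\xi,\zeta)$, its product is $\omega\eta=(\omega\otimes\eta)\Delta$, and its unit is $\eps$. We put $\omega_\xi=\omega_{\xi,\xi}$ and
$$
P_\omega=(\omega\otimes\iota)\Delta,\qquad Q_\omega=(\iota\otimes\omega)\Delta .
$$
A normal state $\phi$ on $\ell^\infty(H)$ is \emph{generating} if $\vee_{n\ge1}\operatorname{supp}\phi^n=1$. A bounded or positive element $a\in\UU(H)$ is \emph{harmonic} if $P_\phi(a)=a$.

Let $h$ be the Haar state of $\hat H$, $\rho\in\UU(H)$ the Woronowicz character $f_1$, and $d(U)=\Tr\pi_U(\rho)$. In an eigenbasis $(e_i)$ of $\pi_U(\rho)$ the modular group of $h$ is given by $\sigma_t(u_{ij})=(\rho_i\rho_j)^{it}u_{ij}$, and the vector $\bar R_U=\sum_i\rho_i^{1/2}e_i\otimes\bar e_i$ is invariant for $U\otimes\bar U$. We say that $H$ is \emph{unimodular} if $\rho=1$.

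The adjoint action is $\beta_U(b)=U(1\otimes b)U^*$. A subspace $B\subset A$ is \emph{ad-invariant} if $\beta_U(B)\subset B(H_U)\otimes B$ for all $U$, and it is a \emph{coideal} if $\Delta_{\hat H}(B)\subset A\otimes B$. A normal quantum subgroup $G\subset H$ is given by an ad-invariant Hopf $*$-subalgebra $\C[\hat G]\subset A$. An element $x$ is \emph{$G$-invariant} if $(\pi_U\otimes\iota)\Delta(x)=1\otimes x$ for all $U\in\Rep\hat G$. The bounded such elements form the algebra $\ell^\infty(H/G)$, which is stable under all $P_\omega$ and $Q_\omega$.

A \emph{quotient} of $H$ is the dual $\Gamma=\hat K$ of a closed quantum subgroup $K\subset\hat H$, so that $\UU(\Gamma)\subset\UU(H)$. The image of $\C[\hat G]$ under the restriction map $A\to\C[K]$ defines a normal subgroup of $\Gamma$, the \emph{image} of $G$. It is trivial exactly when all elements of $\UU(\Gamma)$ are $G$-invariant. By Woronowicz's Tannaka--Krein duality, the subgroups $K$ correspond to the families of spaces $\Hom_K(U,V)\subset B(H_U,H_V)$ that contain the morphisms of $\Rep\hat H$ and are closed under composition, adjoints and tensor products. We need two known consequences, compare~\cite[Section~3]{NY}.

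\begin{lemma}\label{lem:TK}
{\rm(i)} Let $\mathcal S\subset\UU(H)$ be a self-adjoint subspace stable under $P_\omega$ and $Q_\omega$ for all $\omega\in A$. Then there is a smallest quotient $\hat K$ with $\mathcal S\subset\UU(\hat K)$. A vector $\xi$ is $K$-invariant if and only if $x\xi=\eps(x)\xi$ for all $x\in\mathcal S$.

{\rm(ii)} The unital $*$-subalgebras of $A$ that are ad-invariant coideals are exactly the algebras
$$
\C[\hat H/K]=\operatorname{span}\{\omega_{\xi,\zeta}:\ \xi\text{ is $K$-invariant}\}.
$$
\end{lemma}

\bp In (i) let $\Hom_K(U,V)$ consist of the operators intertwining the actions of $\mathcal S$. In (ii), given such an algebra $B$, let $\Hom_K(U,V)$ consist of the operators $T$ with $V(T\otimes1)U^*\in B(H_U,H_V)\otimes B$. In both cases the assumptions give the required closure properties. Conversely, $\C[\hat H/K]$ is clearly a coideal $*$-subalgebra. It is ad-invariant because inserting a $K$-invariant vector between the two legs of $\bar R_U$ gives a $K$-invariant vector.
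\ep

We say that $H$ is \emph{ICC} if the center of $A$ consists of scalars. A different quantum version of this condition is studied in~\cite{KS}. A normal subgroup $G\subset H$ is \emph{FC-hypercentral} if its image in every ICC quotient of $H$ is trivial. For genuine groups this means that $G$ lies in the FC-hypercenter. By a \emph{central state} we mean a state on $\ell^\infty(H)$ that belongs to the center of $A$.

\begin{lemma}\label{lem:central}
{\rm(i)} Every central element of $A$ is a linear combination of central states supported on the same matrix blocks.

{\rm(ii)} Let $z=\omega_\xi$ be a central state, with $\xi\in H_U$ cyclic, and let $U_n\subset U^{\otimes n}$ be the subrepresentation generated by $\xi^{\otimes n}$. Then $\rho\xi=\xi$, and $d(U_n)$ grows at most polynomially.
\end{lemma}

\bp First note that if $\xi\in H_U$ is cyclic, then $\xi\otimes H_V$ generates $U\otimes V$. Indeed, a morphism $U\otimes V\to W$ that vanishes on this subspace corresponds to a morphism $U\to W\otimes\bar V$ that vanishes on $\xi$. Similarly, $H_V\otimes\xi$ generates $V\otimes U$.

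(i) The center is stable under $z\mapsto\overline{z(\cdot^*)}$, so it suffices to show that $|z|$ is central for every hermitian central functional $z$. Write $|z|=\omega_\xi$ with $\xi\in H_U$ cyclic. Then $z=\omega_{\xi,\zeta}$, where $\zeta=e\xi$ for a self-adjoint unitary $e\in\ell^\infty(H)$. Centrality of $z$ means that
$$
(x(\xi\otimes v),\zeta\otimes w)=(x(v\otimes\xi),w\otimes\zeta)\quad\text{for all } x\in\UU(H),\ v,w\in H_V .
$$
Since $\xi$ and $\zeta$ are cyclic, there is a unique invertible morphism $c_V\colon U\otimes V\to V\otimes U$ such that
$$
c_V(\xi\otimes v)=v\otimes\xi,\qquad c_V^*(w\otimes\zeta)=\zeta\otimes w .
$$
The vectors $\xi'=(c_V\otimes1)(\xi\otimes\bar R_V)$ and $\zeta'=((c_V^*)^{-1}\otimes1)(\zeta\otimes\bar R_V)$ therefore both have norm $\|\zeta\otimes\bar R_V\|$. As $\bar R_V$ is invariant, $e\xi'=(c_V\otimes1)(\zeta\otimes\bar R_V)$, whence $(e\xi',\zeta')=\|\zeta\otimes\bar R_V\|^2$. It follows that $e\xi'=\zeta'$. Thus $c_V$ and $(c_V^*)^{-1}$ agree on $\zeta\otimes H_V$, and so $c_V$ is unitary. Then $\omega_\xi\omega_v=\omega_v\omega_\xi$ for all $v$, as required.

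(ii) A central element is fixed by $\sigma_t$. Evaluating $\sigma_t(z)=z$ at $1$ we get $(\rho^{2it}\xi,\xi)=1$ for all $t$, so $\rho\xi=\xi$.

Consider the unitary $c=c_U$ constructed in (i). The partial trace $(\iota\otimes\Tr(\cdot\,\rho))(c)$ is a morphism sending $\xi$ to $\rho\xi=\xi$, so it equals $1$. Let $c_j$ be the operator $c$ acting on the factors $j,j+1$ of $U^{\otimes(n+1)}$. The $c_j$ satisfy the braid relations, as one checks on the generating subspace $\xi\otimes H_U\otimes H_U$. Let $q_n$ be the projection onto $U_n$. Then $q_{n+1}\le q_n\otimes1$, and $c_j$ fixes $U_n$ pointwise for $j<n$. Put
$$
\gamma_i=c_{i+1}\cdots c_n\quad(0\le i\le n),\qquad Y=\frac1{n+1}\sum_{i=0}^n\gamma_i(q_n\otimes1).
$$
Then $Yq_{n+1}=q_{n+1}$, so $d(U_{n+1})$ is at most the categorical trace of $Y^*Y$. For $i<j$ the braid relations give $\gamma_j^*\gamma_i=\gamma_ic_{n-1}^*\cdots c_j^*$. Hence the compression of $\gamma_j^*\gamma_i$ by $q_n\otimes1$ equals that of $c_n$, which has trace $d(U_n)$. Each term with $i=j$ has trace $d(U_n)d(U)$. Therefore
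$$
d(U_{n+1})\le\frac{n+d(U)}{n+1}\,d(U_n),
$$
and $d(U_n)=O(n^{d(U)-1})$.
\ep

Fix a probability measure $\mu$ on $I$ with $\mu(s)=\mu(\bar s)>0$ for all $s$. Put $\phi_s=\Tr(\cdot\,\rho^{-1})/d(U_s)\in B(H_s)^*$ and define ucp maps on $L^\infty(\hat H)$ by
$$
\Phi_s=(\phi_s\otimes\iota)\beta_{U_s},\qquad \Phi=\sum_s\mu(s)\Phi_s .
$$
The KMS condition shows that they preserve $h$. \emph{The fixed points of $\Phi$ are central}: if $\Phi(b)=b$, then expanding the square gives $\sum_s\mu(s)(\phi_s\otimes h)(|\beta_{U_s}(b)-1\otimes b|^2)=0$.

\begin{lemma}\label{lem:fd}
A finite dimensional unital ad-invariant coideal $B\ne\C1$ contains a nonscalar central element of $A$.
\end{lemma}

\bp The space $B_0=B\cap\ker h$ is a nonzero coideal, so the counit of $A$ does not vanish on it. The contraction $\Phi$ preserves $B_0$ and the counit. By taking Ces\`aro averages we get a nonzero fixed point of $\Phi$ in $B_0$.
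\ep

In particular, finite normal subgroups are FC-hypercentral.

\begin{lemma}\label{lem:hyper}
If $G\subset H$ is a nontrivial FC-hypercentral normal subgroup, then $\C[\hat G]$ contains a central state different from $\eps$.
\end{lemma}

\bp Call $K\subset\hat H$ large if no nontrivial irreducible representation of $\hat G$ has a nonzero $K$-invariant vector. Along a decreasing chain of subgroups each space $\Hom_K(U,V)$ stabilizes. So by Zorn's lemma there is a minimal large $K$. The restriction map $A\to\C[K]$ is injective on $\C[\hat G]$ and intertwines the adjoint actions. Hence an element of $\C[\hat G]$ is central as soon as its image is. Replacing $H$ by $\hat K$, we may assume that no proper subgroup of $\hat H$ is large.

Let $B$ be the set of elements of $A$ that lie in finite dimensional ad-invariant subspaces. It is an ad-invariant unital $*$-subalgebra. The identity
$$
U_{13}\Delta_{\hat H}(b)_{23}U_{13}^*=U_{12}^*\,(\iota\otimes\Delta_{\hat H})(\beta_U(b))\,U_{12}
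$$
shows that the coideal generated by an ad-invariant subspace is ad-invariant. Thus $B$ is a union of finite dimensional ad-invariant coideals, and $B=\C[\hat H/K']$ for some $K'$ by Lemma~\ref{lem:TK}. Since $G$ is nontrivial, $H$ is not ICC, so $B\ne\C1$. Then $K'$ is a proper subgroup, so it is not large, that is, $B\cap\C[\hat G]\ne\C1$. It remains to apply Lemmas~\ref{lem:fd} and~\ref{lem:central}(i).
\ep

\bigskip

\section{Invariance of harmonic functions under hypercentral quantum groups}

A \emph{length function} is a map $\ell\colon I\to[0,\infty)$ such that $\ell(t)\le\ell(r)+\ell(s)$ whenever $U_t\subset U_r\otimes U_s$. We write $\ell(U)$ for the maximum of $\ell$ over the irreducible components of $U$. We say that $G$ is \emph{distorted} in $H$ if $\ell(U^{\otimes n})=o(n)$ for every length function $\ell$ and every $U\in\Rep\hat G$. If $H$ is finitely generated, it is enough to check this for a word length.

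A \emph{positive character} of $H$ is a positive invertible element $g\in\UU(H)$ with $\Delta(g)=g\otimes g$. For a genuine group these are the exponentials of the homomorphisms $H\to\R$. Recall that $H$ is \emph{amenable} if there is a state $m$ on $\ell^\infty(H)$ with $(\iota\otimes m)\Delta=m(\cdot)1$.

\begin{theorem}\label{thm:inv}
Let $G\subset H$ be an FC-hypercentral normal quantum subgroup and $\phi$ a generating normal state on $\ell^\infty(H)$.
\begin{enumerate}
\item[(i)] The smallest quotient $\Gamma$ of $H$ such that $\ell^\infty(\Gamma)$ contains all bounded harmonic elements is ICC. In particular, these elements are $G$-invariant.
\item[(ii)] All positive, possibly unbounded, harmonic elements are $G$-invariant if one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is distorted in $H$;
\item[(b)] $H$ is amenable and has no positive characters other than $1$.
\end{enumerate}
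\end{enumerate}
\end{theorem}

A finite normal subgroup is FC-hypercentral and distorted, so part (ii) contains~\cite[Theorem~1.1]{MN}. The proof starts with a Harnack inequality.

\begin{lemma}\label{lem:harnack}
Let $\phi$ be a faithful normal state, $\kappa>0$, and $U$ a representation. There is $C>0$ such that every $a\ge0$ with $P_\phi(a)\le\kappa a$ satisfies
$$
C^{-1}(1\otimes a)\le(\pi_U\otimes\iota)\Delta(a)\le C(1\otimes a).
$$
In particular, such an element $a$ is either zero or invertible.
\end{lemma}

\bp We may assume that $U$ is irreducible. On $B(H_U)$ the state $\phi$ dominates a multiple of $\Tr$, and every positive matrix $X$ over a C$^*$-algebra satisfies $X\le\dim H_U\cdot1\otimes(\Tr\otimes\iota)(X)$. This gives the upper bound.

For the lower bound take $w=\sum_ie_i\otimes w_i\in H_U\otimes H_V$. Each $w_i$ is a fixed multiple of the image of $\bar e_i\otimes w$ under the morphism $\bar R_{\bar U}^*\otimes1$. By the upper bound for $\bar U$,
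$$
(aw_i,w_i)\le C'(a(\bar e_i\otimes w),\bar e_i\otimes w)\le C''(aw,w),
$$
with constants independent of $V$ and $a$. The last statement follows by taking $V$ trivial.
\ep

A nonzero positive harmonic element $a$ is \emph{minimal} if the only positive harmonic elements it dominates are its multiples. Assume $\phi$ is faithful and $z$ is a central state. Then $P_z=Q_z$ commutes with $P_\phi$, so by Lemma~\ref{lem:harnack} every minimal $a$ satisfies
$$
P_z(a)=\lambda_a(z)a\quad\text{for some }\lambda_a(z)>0 .
$$
For groups this observation goes back to~\cite{CD,M}. In the quantum case the difficulty is to pass from such an averaged identity to actual invariance. Note that $z^*$ is again a central state: if $z=\omega_\xi$, then $z^*=\omega_{\bar\xi}$, since $\rho\xi=\xi$.

\begin{proposition}\label{prop:min}
Let $\phi$ be faithful, $a$ a minimal harmonic element, and $z=\omega_\xi$ a central state with $\xi\in H_U$ cyclic. If $\lambda_a(z)\le1$ and $\lambda_a(z^*)\le1$, then
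\begin{equation}\label{eq:inv}
a(v\otimes\xi)=av\otimes\xi\quad\text{for all $V$ and all }v\in H_V .
\end{equation}
\end{proposition}

\bp For positive invertible $b\in\UU(H)$ put $T(b)=Q_z(b^{-1})^{-1}$. By the variational formula for Schur complements,
\begin{equation}\label{eq:schur}
(T(b)v,v)=\min\{(bw,w):\ w\in H_V\otimes H_U,\ (1\otimes\xi^*)w=v\}.
\end{equation}
The map $T$ is monotone, positively homogeneous and continuous, and $T(b)\le Q_z(b)$. Testing~\eqref{eq:schur} for the vector $\eta\otimes v$ on the vectors $\eta\otimes w$, we get $P_{\omega_\eta}T(b)\le T(P_{\omega_\eta} b)$ for unit vectors $\eta$. Since the same $w$ can be used for all $\eta$, we also get $P_\phi T(b)\le T(P_\phi b)$ whenever $P_\phi b$ is defined and invertible.

Let $b_n=T^n(a)=Q_{z^n}(a^{-1})^{-1}$. Then $b_n\le a$ and $P_\phi b_n\le b_n$. We claim that
\begin{equation}\label{eq:lower}
b_n\ge d(U_n)^{-1}a ,
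\end{equation}
with $U_n$ as in Lemma~\ref{lem:central}. Indeed, $z^n=\omega_{\xi_n}$ for $\xi_n=\xi^{\otimes n}\in H_{U_n}$, and $\rho\xi_n=\xi_n$. Take $w\in H_V\otimes H_{U_n}$ and put $v=(1\otimes\xi_n^*)w$. Then $v$ is the image of $w\otimes\bar\xi_n$ under the morphism $1\otimes\bar R_{U_n}^*$, which has norm $d(U_n)^{1/2}$. Hence
$$
(av,v)\le d(U_n)\,(Q_{z^*}^n(a)w,w)\le d(U_n)\,(aw,w),
$$
and~\eqref{eq:lower} follows from~\eqref{eq:schur} applied to $z^n$.

As $m\to\infty$, the elements $P_\phi^mb_n$ decrease to a harmonic element. By minimality it has the form $\theta_na$, and $\theta_n\ge d(U_n)^{-1}$ by~\eqref{eq:lower}. Furthermore,
$$
\theta_{n+1}a\le P_\phi^mT(b_n)\le T(P_\phi^mb_n)\xrightarrow[m\to\infty]{}\theta_nb_1 .
$$
Applying large powers of $P_\phi$ to $\theta_{n+1}a\le\theta_nb_1$, we obtain $\theta_{n+1}\le\theta_n\theta_1$. Thus $\theta_1^n\ge d(U_n)^{-1}$, and Lemma~\ref{lem:central}(ii) forces $\theta_1\ge1$. Therefore $a\le T(a)\le Q_z(a)\le a$.

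So for $b=a$ the minimum in~\eqref{eq:schur} is attained at $w=v\otimes\xi$. This means that $a(v\otimes\xi)$ is orthogonal to $H_V\otimes\xi^\perp$. Together with $Q_z(a)=a$ this gives~\eqref{eq:inv}.
\ep

Condition (b) enters through the next lemma, which adapts a standard argument for groups.

\begin{lemma}\label{lem:b}
Assume that $H$ satisfies {\rm(b)}. If $\psi$ is a faithful normal state and $P_\psi(b)\le\kappa b$ for some nonzero $b\ge0$, then $\kappa\ge1$.
\end{lemma}

\bp Put $D=\Delta(\log b)-1\otimes\log b$. By Lemma~\ref{lem:harnack} and operator monotonicity of the logarithm, $(\pi_U\otimes\iota)(D)$ is bounded for every $U$. So for an invariant mean $m$ we can define $\Psi=(\iota\otimes m)(D)\in\UU(H)$. The identity $(\Delta\otimes\iota)(D)=(\iota\otimes\Delta)(D)+1\otimes D$ gives $\Delta(\Psi)=\Psi\otimes1+1\otimes\Psi$. Hence $e^\Psi$ is a positive character, and $\Psi=0$.

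Let $p$ be a finitely supported central projection and $\psi'=\psi(p)^{-1}\psi(p\,\cdot)$. Then $P_{\psi'}(b)\le\kappa\psi(p)^{-1}b$, and the operator Jensen inequality gives $(\psi'\otimes\iota)(D)\le\log(\kappa/\psi(p))$. Applying $m$, we get $\kappa\ge\psi(p)$. Now let $p$ increase to $1$.
\ep

\bp[Proof of Theorem~\ref{thm:inv}] Let $\mathcal H$ be the cone of bounded positive harmonic elements in case (i), and of all positive harmonic elements in case (ii). Its span is stable under the operators $Q_\omega$. Let $\Gamma=\hat K$ be the quotient given by Lemma~\ref{lem:TK}(i) for $\mathcal S=\operatorname{span}\{P_\omega a:\omega\in A,\ a\in\mathcal H\}$. The elements of $\mathcal H$ are also harmonic for the faithful state $\sum_{n\ge1}2^{-n}\phi^n$, which from now on we denote by $\phi$.

Let $z=\omega_\xi$ be a central state of $\C[K]$. In case (ii) assume also that $z$ lies in the image of $\C[\hat G]$. We will show that $z=\eps$. This proves (i) by Lemma~\ref{lem:central}(i), and it proves (ii) by Lemma~\ref{lem:hyper} applied to the image of $G$ in $\Gamma$.

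Take $a\in\mathcal H$ with $\eps(a)=1$ and view it as a harmonic element on $\Gamma$. By Lemma~\ref{lem:harnack} the set $\{b\in\UU(\Gamma):b\ge0,\ P_\phi b\le b,\ \eps(b)=1\}$ is compact, convex and metrizable. By Choquet's theorem, $a=\int b\,d\nu(b)$ for a measure $\nu$ concentrated on its extreme points. Since $\int(b-P_\phi b)\,d\nu=0$, almost every $b$ is harmonic, and hence minimal. We claim that $\lambda_b(z)\le1$ almost everywhere. Note that
$$
z^n(a)=\int\lambda_b(z)^n\,d\nu(b).
$$

In case (i) the left side is bounded, and the claim follows.

In case (ii) we can assume that $\xi\in H_U$ for some $U\in\Rep\hat G$. Suppose (a) holds. Let $\ell(s)$ be the least number $t\ge0$ such that $(\pi_{U_s}\otimes\iota)\Delta(a)\le e^t(1\otimes a)$. This is a length function, so $z^n(a)\le e^{\ell(U^{\otimes n})}=e^{o(n)}$, and the claim again follows. Suppose (b) holds. For small $t>0$ the functional $\psi=(\phi-t\omega_\xi)/(1-t)$ is a faithful state on $\ell^\infty(H)$, and
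$$
P_\psi(b)=\frac{1-t\lambda_b(z)}{1-t}\,b .
$$
The claim then follows from Lemma~\ref{lem:b}.

The same argument applies to $z^*$. By Proposition~\ref{prop:min} almost every $b$ satisfies~\eqref{eq:inv}, and hence so does $a$. It follows that $x\xi=\eps(x)\xi$ for all $x\in\mathcal S$. Thus $\xi$ is $K$-invariant, that is, $z=\eps$.
\ep

\bigskip

\section{Poisson boundaries of ICC quantum groups}

The following theorem provides the converse to Theorem~\ref{thm:inv}(i). It says that the action on the Poisson boundary can be made faithful.

\begin{theorem}\label{thm:icc}
Let $H$ be a unimodular ICC discrete quantum group. Then there is a faithful normal state $\phi$ such that $\ell^\infty(H)$ is generated as a von Neumann algebra by the elements $P_\omega(a)$, where $\omega\in A$ and $a$ is a bounded $P_\phi$-harmonic element.
\end{theorem}

The overall scheme is that of~\cite{FHTV,EK}: a heavy-tailed walk whose record increments are ``switching elements''. What has to be found is a quantum substitute for these elements. We use pure states that satisfy an approximate form of the Knill--Laflamme condition for quantum error correction~\cite{KL}, up to a fixed finite set of errors.

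Until the end of the proof $H$ is nontrivial, unimodular and ICC. We write $d_s=\dim H_s$, $\chi_s$ for the character of $U_s$, and $\tr$ for normalized traces.

\begin{lemma}\label{lem:factor}
The von Neumann algebra $L^\infty(\hat H)$ is a factor.
\end{lemma}

\bp Let $z$ be central in $L^\infty(\hat H)$ and $X=\Delta_{\hat H}(z)$. Then $X_{23}$ commutes with $U_{12}U_{13}$, that is, $U_{13}X_{23}U_{13}^*=U_{12}^*X_{23}U_{12}$. Applying the trace to the first leg and averaging over $\mu$, we get $(\iota\otimes\Phi)(X)=(\Phi\otimes\iota)(X)$. Since $h$ is a trace, $\Phi$ is self-adjoint on $L^2(\hat H)$.

View $X$ as a vector in $L^2(\hat H)\otimes L^2(\hat H)$ and let $D$ be its reduced density operator on the second factor. Then $D$ is compact and commutes with $\Phi$. It preserves the span of the coefficients of every $U_s$, and its range contains the component of $z$ in this span. Therefore the eigenspaces of $D$ with nonzero eigenvalues lie in $A$, and $z$ is the sum of its projections onto them. These projections are fixed by $\Phi$, so they are central in $A$, and hence scalar.
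\ep

For a morphism $T\colon U_r\to Y\otimes U_r\otimes X$ and a functional $\omega$ on $B(H_r)$ we put
$$
T[\omega]=(\iota\otimes\omega\otimes\iota)(T)\in H_Y\otimes H_X .
$$

\begin{lemma}\label{lem:switch}
There are a finite set $S=\bar S\subset I$ containing the trivial class, a sequence $r_n\in I$ leaving every finite set, and unit vectors $\Omega_n\in H_{r_n}$ such that for all $y\in I$ and $x\in I\setminus S$
$$
\sup\{\|T[\omega_{\Omega_n}]\|:\ T\in\Hom(U_{r_n},U_y\otimes U_{r_n}\otimes U_x),\ \|T\|\le1\}\to0 .
$$
\end{lemma}

\bp Let $T_1,\dots,T_N$ be isometries forming an orthonormal basis of $\Hom(U_r,U_y\otimes U_r\otimes U_x)$. Then $N\le d_xd_y$. The vectors $d_r^{-1/2}\sum_bT_ie_b\otimes\bar e_b$ form an orthonormal basis of the invariant vectors of $U_y\otimes U_r\otimes U_x\otimes\bar U_r$. The projection onto these vectors is obtained by applying $h$ to this representation. Compute its diagonal coefficient at $\sum_c\eta\otimes e_c\otimes\xi\otimes\bar e_c$ in both ways, and sum over orthonormal bases $\eta$ of $H_y$ and $\xi$ of $H_x$. We get
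\begin{equation}\label{eq:mean}
\sum_i\|T_i[\tr]\|^2=h(\chi_y\Phi_r(\chi_x)).
\end{equation}

Let $x$ be nontrivial. By the mean ergodic theorem and Lemma~\ref{lem:factor}, the Ces\`aro averages of $\Phi^n(\chi_x)$ tend to $h(\chi_x)=0$ in $L^2(\hat H)$. These averages are convex combinations of the elements $\Phi_r(\chi_x)$, with weights independent of $x$, and the numbers~\eqref{eq:mean} are nonnegative. So there is a sequence $r_n$ along which~\eqref{eq:mean} tends to zero for all $y$ and all nontrivial $x$. No class $r$ occurs infinitely often, since otherwise $\Phi_r(\chi_x)=0$, while the counit of this element is $d_x$. Passing to a subsequence, we are in one of two cases.

\smallskip

\emph{Case 1: $d_{r_n}\to\infty$.} If $\Omega$ is uniformly distributed on the unit sphere of $H_r$ and $B\in B(H_r)$, then
$$
\mathbb E|(B\Omega,\Omega)|^2=\frac{|\Tr B|^2+\Tr B^*B}{d_r(d_r+1)}\le|\tr B|^2+\frac{\tr B^*B}{d_r}.
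$$
Hence $\mathbb E\sum_i\|T_i[\omega_\Omega]\|^2\le h(\chi_y\Phi_r(\chi_x))+d_xd_y/d_r$. Exhausting the pairs $(x,y)$ slowly by finite sets, we find the vectors $\Omega_n$, with $S$ consisting of the trivial class only.

\smallskip

\emph{Case 2: $d_{r_n}=d$ for all $n$.} We may assume that each multiplicity of $U_{r_n}$ in $U_y\otimes U_{r_n}\otimes U_x$ is eventually constant. Let $S$ be the set of $x$ for which this constant is nonzero for some $y$. It is symmetric and contains the trivial class. It suffices to show that $S$ is finite, since then any vectors $\Omega_n$ will do.

For $x\in S$ choose such a $y$ and isometric morphisms $T_n\colon U_{r_n}\to U_y\otimes U_{r_n}\otimes U_x$. Some slice $B_{x,n}=(\eta^*\otimes1\otimes\xi^*)T_n$ by unit vectors satisfies $\tr(B_{x,n}^*B_{x,n})\ge(d_xd_y)^{-1}$. Take another $x'\in S$, with corresponding $y'$. By Frobenius reciprocity, $B_{x',n}^*B_{x,n}$ is a slice of a morphism
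$$
U_{r_n}\to(U_y\otimes\bar U_{y'})\otimes U_{r_n}\otimes(\bar U_{x'}\otimes U_x)
$$
whose norm is bounded in $n$. The last factor has no trivial component, so $\tr(B_{x',n}^*B_{x,n})\to0$ by the choice of $r_n$. In the limit along a subsequence we obtain mutually orthogonal nonzero $d\times d$ matrices indexed by $S$. Hence $|S|\le d^2$.
\ep

For a representation $V$, let $p_V$ be the projection of $B(H_V)$ onto the sum of the isotypic components of types $x\in S$ for the action $Z\mapsto V(Z\otimes1)V^*$. The projections $p_V$ fix morphisms and commute with left and right multiplication by morphisms. By the orthogonality relations,
\begin{equation}\label{eq:p}
p_V(Z)=\sum_{x\in S}d_x\sum_i(e_i^*\otimes1)T_{x,i},\qquad
T_{x,i}=(\iota\otimes h)\big((U_x\otimes V)(e_i\otimes Z\otimes1)V^*\big).
\end{equation}
Here $(e_i)$ is an orthonormal basis of $H_x$, and $T_{x,i}\colon V\to U_x\otimes V$ is a morphism of norm at most $\|Z\|$. In particular, $p_{V\oplus V'}(Z)$ is block diagonal if $\Hom(V,U_x\otimes V')=0$ for all $x\in S$.

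\begin{lemma}\label{lem:compress}
Let $F\subset I$ be finite, $Y=\bigoplus_{s\in F}U_s$ and $\delta>0$. Put $R=\un\oplus(Y\otimes U_{r_n})$ and consider the isometry
$$
v\colon\C\oplus H_Y\to H_R,\qquad v(t\oplus\eta)=t\oplus(\eta\otimes\Omega_n).
$$
If $n$ is large, then for every $W$ with irreducible components in $F$ the map
$$
Z\mapsto(\iota\otimes(\iota-p_W))\big((v^*\otimes1)\,p_{R\otimes W}(Z)\,(v\otimes1)\big)
$$
has completely bounded norm at most $\delta$.
\end{lemma}

\bp Since $W$ embeds into a multiple of $Y$, we may assume that $W=Y$. The range is then contained in a fixed finite dimensional space, so it suffices to show that the usual norm tends to zero.

We have $R\otimes Y=Y\oplus(Y\otimes U_{r_n}\otimes Y)$. As $r_n$ leaves every finite set, $p_{R\otimes Y}(Z)$ is block diagonal for large $n$. The first block is killed by $\iota-p_Y$. For the second block use~\eqref{eq:p}. By Frobenius reciprocity, $T_{x,i}$ corresponds to a morphism
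$$
U_{r_n}\to(\bar Y\otimes U_x\otimes Y)\otimes U_{r_n}\otimes(Y\otimes\bar Y)
$$
of norm at most $\dim H_Y\cdot\|Z\|$. Compression by $v\otimes1$ corresponds to applying $\omega_{\Omega_n}$ to the middle factor. Under the identification $B(H_Y)=H_Y\otimes\bar H_Y$, the map $\iota-p_Y$ projects the last factor onto its components outside $S$. So the result follows from Lemma~\ref{lem:switch}.
\ep

\bp[Proof of Theorem~\ref{thm:icc}] Let $s_1,s_2,\dots$ be an enumeration of $I$. We define finite sets $F_k$ inductively, with $F_1$ consisting of $s_1$ and the trivial class. Given $F_k$, apply Lemma~\ref{lem:compress} with $\delta_k=2^{-k-4}$. Denote the resulting data by $Y_k$, $r_k$, $\Omega_k$, $R_k$, $v_k$, and put $\omega_k=\omega_{\Omega_k}$. Let $F_{k+1}$ consist of the components of all tensor products of at most $(k+1)^3$ representations from $F_k\cup\{r_k,s_{k+1}\}$. Define the faithful state
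$$
\phi=\sum_{k\ge1}\frac1{k(k+1)}\big((1-2^{-k})\omega_k+2^{-k}\phi_{s_k}\big).
$$
Fix $s\notin S$ and a unit vector $\xi\in H_s$, and choose $m\ge60$ with $s\in F_m$. We will find a bounded harmonic element $a$ such that
\begin{equation}\label{eq:goal}
(\omega_m\omega_\xi)(a)\ne\omega_m(a).
\end{equation}

\smallskip

\emph{Step 1: two distant convex sets of states.} Put $W_{m-1}=\un\oplus U_s$ and $W_k=R_k\otimes W_{k-1}$ for $k\ge m$. By induction, the components of $W_{k-1}$ lie in $F_k$. For $N\ge1$ consider the isometry
$$
J=1\otimes v_k\otimes\dots\otimes v_m\otimes1\colon\ \mathcal K\otimes H_{W_{m-1}}\to\C^N\otimes H_{W_k},
$$
where $\mathcal K=\C^N\otimes(\C\oplus H_{Y_k})\otimes\dots\otimes(\C\oplus H_{Y_m})$. Let $T$ be a contractive endomorphism of the representation $\C^N\otimes W_k$. It is fixed by $\iota\otimes p_{W_k}$. Compress it successively by $v_k,\dots,v_m$, applying $\iota\otimes p_{W_{j-1}}$ after the compression by $v_j$. By Lemma~\ref{lem:compress}, at step $j$ this projection changes the operator by at most $\delta_j$ times its norm before that step. Hence the distance from $J^*TJ$ to $B(\mathcal K)\otimes p_{W_{m-1}}(B(H_{W_{m-1}}))$ is at most $\prod_j(1+\delta_j)-1<1/10$.

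Since $s\notin S$, the elements of the last space are block diagonal with respect to $\un\oplus U_s$. So if $\xi_0$ is a unit vector of the trivial summand, then
\begin{equation}\label{eq:fid}
|(TJ(\alpha\otimes\xi),J(\alpha'\otimes\xi_0))|\le1/10\quad\text{for all unit vectors }\alpha,\alpha'\in\mathcal K .
\end{equation}

Let $\Sigma(\xi)$ be the set of states $\omega_{J(\alpha\otimes\xi)}$, for all $k$, $N$ and unit vectors $\alpha$. This set is convex. It contains all products
\begin{equation}\label{eq:good}
\eta_k\cdots\eta_m\,\omega_\xi,\quad\text{where each $\eta_j$ is $\eps$ or $\theta_j\omega_j$ with $\theta_j$ a state supported on }F_j .
\end{equation}
Define $\Sigma(\xi_0)$ in the same way. Let $D$ and $D'$ be the densities of states $\sigma\in\Sigma(\xi)$ and $\sigma'\in\Sigma(\xi_0)$. Two vectors that define the same state are related by a partial isometry intertwining $\ell^\infty(H)$. So $\Tr(D^{1/2}D'^{1/2})$ is one of the inner products in~\eqref{eq:fid}. By the Powers--St\o rmer inequality,
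$$
\|\sigma-\sigma'\|\ge\|D^{1/2}-D'^{1/2}\|_2^2\ge9/5 .
$$
By the Hahn--Banach theorem there is a self-adjoint contraction $f\in\ell^\infty(H)$ with $\sigma(f)-\sigma'(f)\ge9/5$ for all such $\sigma$ and $\sigma'$.

\smallskip

\emph{Step 2: records.} Let $\psi_0=\omega_m$, and assign to it the level $m$. Choose independent random states $\psi_1,\psi_2,\dots$ as follows. A level $k$ is chosen with probability $1/k(k+1)$, and then the state is $\phi_{s_k}$ with probability $2^{-k}$ and $\omega_k$ otherwise. Thus $\phi^n\omega_m=\mathbb E(\psi_n\cdots\psi_0)$.

Call $k\ge m$ a record if the first step of level $\ge k$ has level exactly $k$. For $k>m$ this has probability $1/(k+1)$. Call a record $k$ bad if this step is not $\omega_k$, or if the next step of level $\ge k$ has level $k$ or comes more than $k^3$ steps later. Given that $k$ is a record, it is bad with probability at most
$$
2^{-k}+\frac1{k+1}+\Big(1-\frac1k\Big)^{k^3}\le\frac3k .
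$$
So a bad record exists with probability at most $3/m+\sum_{k>m}3/k(k+1)\le6/m\le1/10$.

If there are no bad records, then for every $n$ the product $\psi_n\cdots\psi_0\,\omega_\xi$ has the form~\eqref{eq:good}, and the same holds with $\xi_0$ in place of $\xi$. Therefore
$$
(\omega_m\omega_\xi-\omega_m)(P_\phi^nf)=(\phi^n\omega_m\omega_\xi-\phi^n\omega_m)(f)\ge\frac9{10}\cdot\frac95-\frac2{10}>1\quad\text{for all }n .
$$
Any weak$^*$ limit point $a$ of the Ces\`aro averages of $P_\phi^nf$ is harmonic and satisfies~\eqref{eq:goal}.

\smallskip

\emph{Step 3: conclusion.} Let $\hat K$ be the quotient given by Lemma~\ref{lem:TK}(i) for the span $\mathcal S$ of the elements in the statement. By~\eqref{eq:goal}, the element $x=P_{\omega_m}(a)\in\mathcal S$ satisfies $\omega_\xi(x)\ne\eps(x)$, so $\xi$ is not $K$-invariant. As $s\notin S$ and $\xi$ were arbitrary, $\C[\hat H/K]$ is finite dimensional. By Lemma~\ref{lem:fd} it is trivial, so $K=\hat H$. Thus $\mathcal S$ and $\ell^\infty(H)$ have the same commutant on $\bigoplus_sH_s$.
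\ep

We now drop the standing assumptions on $H$.

\begin{corollary}\label{cor:bdd}
Let $G\subset H$ be a normal quantum subgroup. Assume that $H$ is unimodular or that $G=H$. Then the bounded harmonic elements of all generating normal states are $G$-invariant if and only if $G$ is FC-hypercentral.

In particular, a countable discrete quantum group has trivial Poisson boundary for every generating normal state if and only if it has no nontrivial ICC quotients.
\end{corollary}

\bp Sufficiency is Theorem~\ref{thm:inv}(i). Assume that all bounded harmonic elements are $G$-invariant.

We first check, following Izumi~\cite{I}, that $G$ is unimodular. For $y\in A$ the element $((\iota\otimes h)\beta_{U_s}(y))_{s\in I}$ of $\ell^\infty(H)$ is harmonic for $\sum_s\mu(s)\phi_s$. So for irreducible $U\in\Rep\hat G$ we have $\sum_jh(u_{ij}yu_{ij}^*)=h(y)$ for all $y$. By the KMS condition this means that $\sum_j\rho_i\rho_ju_{ij}^*u_{ij}=1$, and applying the counit we get $\rho_i=1$. Thus $H$ is unimodular under either assumption.

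Let $\Gamma$ be an ICC quotient of $H$. It is unimodular, so Theorem~\ref{thm:icc} gives a faithful state $\bar\phi$ on $\ell^\infty(\Gamma)$. Choose $t_s>0$ so small that the restriction of $\sum_st_s\phi_s$ to $\ell^\infty(\Gamma)$ is dominated by $\bar\phi$. Extending the difference to a normal positive functional, we extend $\bar\phi$ to a faithful normal state on $\ell^\infty(H)$. The bounded $P_{\bar\phi}$-harmonic elements are harmonic for this extension. Hence they lie in $\ell^\infty(H/G)$, together with their translates. So $\ell^\infty(\Gamma)\subset\ell^\infty(H/G)$, and the image of $G$ in $\Gamma$ is trivial.
\ep

\begin{remark}
Every $H$ has a largest ICC quotient. Indeed, let $K$ be generated by all subgroups $K_i\subset\hat H$ with $\hat K_i$ ICC. If $\omega_\xi$ is a central state of $\C[K]$, then $\xi$ is invariant under every $K_i$, hence under $K$. By Theorem~\ref{thm:inv}(i) the Poisson boundary of $H$ always coincides with that of $\hat K$. For unimodular $H$, Theorem~\ref{thm:icc} shows that no smaller quotient has this property.
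\end{remark}

\bigskip

\section{Unbounded harmonic functions and distortion}

It remains to show that conditions (a) and (b) of Theorem~\ref{thm:inv} cannot be weakened. The next result does not require unimodularity.

\begin{theorem}\label{thm:dist}
Let $H$ be finitely generated and $G\subset H$ a normal quantum subgroup. Assume that the positive harmonic elements of all finitely supported generating states are $G$-invariant. Then either $G$ is distorted in $H$, or $H$ is amenable and has no positive characters other than $1$.
\end{theorem}

\bp Assume that the second alternative fails. Let $W$ be a self-conjugate generating representation that contains $\un$, and let $|r|$ be the least $n$ with $U_r\subset W^{\otimes n}$. Let $I_0\in\ell^\infty(H)$ be the support projection of $\eps$. We claim that there are a faithful state $\phi$ on $\pi_W(\UU(H))$, a number $\kappa\in(0,1)$ and an element $g\ge0$, equal to $1$ in the representations of $\hat G$, such that
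\begin{equation}\label{eq:gap}
P_\phi^n(I_0)\le\kappa^ng\quad\text{for all }n\ge0 .
\end{equation}

Suppose $H$ is not amenable. By the Kesten criterion~\cite{B}, \cite[Section~2.7]{NT}, the state $\phi=\tr\circ\pi_W\in A$ has norm $\kappa<1$ in the reduced C$^*$-algebra of $\hat H$. For a state $\omega\in A$ we have $\omega(P_\phi^nI_0)=h(\phi^n\omega)\le\kappa^n$. So~\eqref{eq:gap} holds with $g=1$.

Suppose $g\ne1$ is a positive character. The spectrum of $\pi_W(g)$ is stable under inversion and differs from $\{1\}$. So there are faithful states $\phi$ and $\phi'$ on $\pi_W(\UU(H))$ with $\kappa=\phi(g)<1$ and $\phi'(g)=1$. The element $g$ is $P_{\phi'}$-harmonic, hence $G$-invariant. Since $I_0\le g$, we get~\eqref{eq:gap}.

Consider the Green function $\gamma=\sum_{n\ge0}P_\phi^n(I_0)$. It satisfies $P_\phi\gamma=\gamma-I_0$, so it is invertible by Lemma~\ref{lem:harnack} applied to $\sum_{n\ge1}2^{-n}\phi^n$. Let $t(r)>0$ be the least eigenvalue of $\pi_{U_r}(\gamma)$. Since $P_\phi^n(I_0)$ vanishes on $H_r$ for $n<|r|$, we have
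\begin{equation}\label{eq:decay}
t(r)\le\frac{\kappa^{|r|}}{1-\kappa}\quad\text{for }U_r\in\Rep\hat G .
\end{equation}

For a unit vector $v\in H_r$ consider the Martin kernel $k_v=Q_{\omega_v}(\gamma)/\omega_v(\gamma)$. We have $\eps(k_v)=1$, and $k_v-P_\phi k_v$ is positive and supported on the block $\bar r$. By Lemma~\ref{lem:harnack} the elements $k_v$ lie in a compact set. As $\phi$ is finitely supported, their limit points for $r\to\infty$ are harmonic, and hence $G$-invariant.

Fix $U\in\Rep\hat G$. It follows that $\pi_U(k_v)\to1$ as $r\to\infty$, uniformly in $v$. Write $\gamma_r=\pi_{U_r}(\gamma)$. Then the entries of the matrix
$$
(1\otimes\gamma_r^{-1/2})\,\pi_{U\otimes U_r}(\gamma)\,(1\otimes\gamma_r^{-1/2})-1\in B(H_U)\otimes B(H_r)
$$
tend to zero in numerical radius, and so in norm. Thus for every $\delta>0$ there is a finite set $E\subset I$, containing the trivial class, such that $t(r')\ge e^{-\delta}t(r)$ whenever $r\notin E$ and $U_{r'}\subset U\otimes U_r$.

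Any component $U_r$ of $U^{\otimes n}$ is reached from $\un$ in $n$ steps of the form $U_{r'}\subset U\otimes U_{r''}$. Considering the last visit of such a path to $E$, we get $t(r)\ge ce^{-\delta n}$ with $c>0$ independent of $r$ and $n$. By~\eqref{eq:decay},
$$
\limsup_{n\to\infty}\frac1n\max\{|r|:U_r\subset U^{\otimes n}\}\le\frac{\delta}{\log(1/\kappa)}.
$$
Since $\delta$ was arbitrary, $G$ is distorted.
\ep

\begin{corollary}\label{cor:pos}
{\rm(i)} Let $H$ be finitely generated and unimodular, and $G\subset H$ a normal quantum subgroup. The positive harmonic elements of all generating normal states are $G$-invariant if and only if $G$ is FC-hypercentral and one of the conditions {\rm(a)}, {\rm(b)} of Theorem~\ref{thm:inv} holds.

{\rm(ii)} Let $H$ be any countable discrete quantum group. The positive harmonic elements of all generating normal states are constant if and only if $H$ has no nontrivial ICC quotients and no positive characters other than $1$.
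\end{corollary}

\bp Part (i) combines Theorem~\ref{thm:inv}, Corollary~\ref{cor:bdd} and Theorem~\ref{thm:dist}.

For (ii), assume that $H$ has no nontrivial ICC quotients. Let $m$ be a weak$^*$ limit point of the Ces\`aro averages of the powers of a generating state. The elements $(m\otimes\iota)\Delta(x)$ are harmonic, hence constant, so $H$ is amenable. If $H$ has no nontrivial positive characters, Theorem~\ref{thm:inv}(ii) applies with $G=H$.

Conversely, the first condition is necessary by Corollary~\ref{cor:bdd}. A positive character $g\ne1$ has eigenvalues on both sides of $1$. So $\phi(g)=1$ for some faithful normal state $\phi$, and then $g$ is a nonconstant harmonic element.
\ep

\begin{example}
Let a compact metrizable group $L$ act continuously by automorphisms on a countable group $\Lambda$, and let $\ell^\infty(H)=\ell^\infty(\Lambda)\rtimes L$. The case of finite $L$ is the motivating example of~\cite{MN}. As an algebra, $\C[\hat H]$ is the tensor product of the group algebra of $\Lambda$ and the commutative algebra $\C[L]$. Hence $G=\hat L$ is FC-hypercentral, and for every generating state the Poisson boundary of $H$ is the classical boundary of $H/G=\Lambda$. If $L$ is profinite, then $G$ is a union of finite subgroups and therefore distorted. In this case all positive harmonic functions come from $\Lambda$ as well.
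\end{example}

\begin{example}
Both alternatives in Corollary~\ref{cor:pos}(i) occur already for groups. The center of the integer Heisenberg group satisfies (a) but not (b), and we recover a case of Margulis' theorem~\cite{M}. The subgroup $\Z$ of the infinite dihedral group $D_\infty$ satisfies (b) but not (a). Viewed inside $D_\infty\times\Z$, the same subgroup satisfies neither. It then fixes all bounded harmonic functions of generating random walks, but not all positive ones.
\end{example}

\bigskip

\end{document}
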